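\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,titlesec}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\LARGE}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\Ov}{\mathcal{O}v}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\tri}{\mathbin{\triangleleft}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\rep}[1]{\widehat{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
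\end{center}

\begin{center}
{\huge\scshape Overlapping resolutions of shuffle\\[4pt] operads by triangularity}

\bigskip
\hrule height 1.5pt
\bigskip

\begin{minipage}{13.5cm}\small
\textbf{Abstract --}
Malbos and Ren extend a reduced convergent presentation of a shuffle operad to a polygraphic resolution generated by overlappings, and characterize this resolution together with a right contraction. We give a short proof of their theorem, uniqueness included. In each dimension we write down a complement to the cycles, and show that the differential is unitriangular on it. The contraction is the inverse of this map, so it needs no recursive construction of its own. We also correct an inequality in the printed definition of overlappings, which admits more generators than were intended.

\medskip
\textbf{M.S.C. 2020 --} 18M70, 68Q42, 18N30.
\end{minipage}
\end{center}

\setcounter{tocdepth}{2}
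\tableofcontents

\section{Introduction}

The ways in which the rules of a convergent presentation overlap index the generators of a resolution. This principle is due to Anick for associative algebras~\cite{Anick}, and to Squier, Kobayashi and Brown for monoids~\cite{Squier,Kobayashi,Brown}. Dotsenko and Khoroshkin brought it to operads by means of shuffle operads and their Gr\"obner bases~\cite{DK10,DK13}. Guiraud, Hoffbeck and Malbos gave a version for algebras that needs no monomial order and produces a free higher category~\cite{GHM}. The main theorem of Malbos and Ren~\cite[Thm.~5.2.6]{MR} does the same for shuffle operads. It states that the overlappings of a reduced convergent left-monomial polygraph carry exactly one $\omega$-polygraph structure with a right contraction subject to two natural conditions, and that the result is a polygraphic resolution.

The proof in~\cite{MR} builds the contraction cell by cell. It first shows that a right contraction can be specified on certain essential monomials. It then treats these monomials in three cases. The last case requires a closed formula for the boundary of an iterated contraction, and a recursion on the terms of that formula. The scheme of specifying a contraction on essential monomials comes from~\cite{GHM}, and a similar construction has since been given for operated algebras~\cite{LM}.

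In this article we describe the kernel of the contraction instead of its values. The kernel is spanned by an explicit set of monomials, and the theorem reduces to the invertibility of a unitriangular matrix. We use the definitions of~\cite{MR}, but none of its lemmas. The argument is organized as follows.

\subsection*{Higher operads and complements}

The $n$-cells of a free $\omega$-operad, taken modulo identities, form a chain complex $(N,d)$. Proposition~\ref{P:complements} shows that a family of left submodules $K_n\subseteq N_n$, such that $d$ maps $K_{n+1}$ bijectively onto the $n$-cycles, gives a right contraction. The passage to this complex is classical: see Brown and Higgins for groupoids~\cite{BH}, and Bourn and Steiner for the additive case~\cite{Bourn,Steiner}. Section~\ref{S:complexes} proves the little that we need of it.

\subsection*{Overlappings}

Section~\ref{S:rewriting} recalls overlappings and proves the one combinatorial fact used later, a bijection between two sets of monomials in consecutive dimensions (Lemma~\ref{L:matching}). It is a tree version of the pairing behind Anick's resolution and Brown's collapsing schemes.

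One point of the statement needs care. In~\cite{MR}, an overlapping is meant to grow by a \emph{crown} that adds just what one new rule requires. The inequality printed to express this also admits unions of such crowns, and with these extra generators the theorem is false. We use the intended notion. In Subsection~\ref{SS:definition} we give the counterexample, and we check that two properties on which the proof in~\cite{MR} relies leave no other choice of definition.

\subsection*{The overlapping polygraphic resolution}

In Section~\ref{S:resolution} we take for $K_n$ the span of the monomials in which no rule applies after the last rule of the overlapping. The boundary of a new generator is then forced, since it must be the unique cycle in a given class modulo $K_n$. Lemma~\ref{L:step} shows that $d:K_{n+1}\to N_n/K_n$ is unitriangular, and Theorem~\ref{T:main} follows.

Proving exactness by leading terms is the idea of~\cite{Anick,Kobayashi}. It also underlies algebraic Morse theory~\cite{Skoldberg}, which Ikebuchi recently applied to the bar resolution of a Lawvere theory~\cite{Ikebuchi}. These works produce resolutions by modules. What we add is the choice of the submodules $K_n$, and the observation that they determine the whole polygraphic structure, including dimension $1$, where the module of cells is not free. No auxiliary resolution is needed.

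\subsection*{Conventions and notations}

We work over a field, and linear algebra is done in each arity separately. Operads are shuffle operads without operations of arity $0$, as in~\cite{DK10}. Trees grow upwards from the root. We write $a\circ b$ for an elementary composition $a\circ_{i,\tau}b$, whose indices remain the same throughout a formula. We write $(a\mid\vec v)$ for the result of grafting a list $\vec v$ on the leaves of $a$; the shuffle is part of the data of the list.

A \emph{bimodule} over an operad $P$ has bilinear actions $p\circ m$ and $m\circ p$ that obey the unit and associativity laws of elementary compositions. A \emph{left submodule} is a subcollection stable under the maps $m\mapsto p\circ m$. Given a basis of $P$, the free bimodule $P\langle V\rangle$ on an arity-indexed set $V$ has as a basis the expressions $a\circ(y\mid\vec v)$, with $y\in V$ and with $a$ and the $v_j$ in the basis of $P$. Numbered references to~\cite{MR} are to its arXiv text.

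\section{Higher shuffle operads and chain complexes}
\label{S:complexes}

This section translates the construction of a right contraction into linear algebra. It involves no rewriting.

\subsection{The complex of a shuffle polygraph}

\subsubsection{Higher operads and polygraphs}
For $n\leq\omega$, an \emph{$n$-operad} $A$ is a strict $n$-category internal to operads. We write $s,t:A_n\to A_{n-1}$ for source and target, $s_k,t_k$ for their iterates with values in $A_k$, and $\star_k$ for composition along $k$-cells, in diagrammatic order. Identities make $A_{n-1}$ a suboperad of $A_n$.

An \emph{$\omega$-polygraph} $Y$ consists of arity-indexed sets $Y_n$ that generate an $\omega$-operad $A$ as follows. The operad $F=A_0$ is free on $Y_0$. For $n\geq1$, each element of $Y_n$ is given a source and a target, which are parallel $(n-1)$-cells, and $A_n$ is obtained by adjoining these elements freely. The elements $sa-ta$, for $a\in A_1$, form an ideal $I$ of $F$. The polygraph \emph{presents} $P=F/I$, and we write $\pi:F\to P$ for the projection. It is a \emph{polygraphic resolution} of $P$ if, for $n\geq1$, any two parallel $n$-cells are the source and target of an $(n+1)$-cell.

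We need two identities, familiar from~\cite{GHM,MR}. With $c=t_ka$, a $\star_k$-composable pair decomposes as $(a,b)=(a,c)-(c,c)+(c,b)$. As $\star_k$ is linear,
\begin{equation}\label{E:star}
a\star_kb=a-t_ka+b.
\end{equation}
As $\star_0$ is a morphism of operads, expanding $(a\star_0t_0a)\circ(s_0b\star_0b)$ and $(s_0a\star_0a)\circ(b\star_0t_0b)$ gives
\begin{equation}\label{E:exchange}
a\circ b=a\circ s_0b+t_0a\circ b-t_0a\circ s_0b=s_0a\circ b+a\circ t_0b-s_0a\circ t_0b.
\end{equation}

\subsubsection{Cells modulo identities}
Put $N_0=F$ and $N_n=A_n/A_{n-1}$ for $n\geq1$. Write $[a]\in N_n$ for the \emph{class} of an $n$-cell $a$. The formula $d[a]=[sa]-[ta]$ makes $N$ a complex of $F$-bimodules. Put $Z_0=I=dN_1$, and $Z_n=\ker(d:N_n\to N_{n-1})$ for $n\geq1$. For $n$-cells $a,b$ with $n\geq1$, identity~\eqref{E:exchange} gives
\begin{equation}\label{E:class}
[a\circ b]=s_0a\circ[b]+[a]\circ t_0b,
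\qquad
(s_0a-t_0a)\circ[b]=[a]\circ(s_0b-t_0b).
\end{equation}
For $n=1$, the second formula is the \emph{Peiffer relation}
\begin{equation}\label{E:Peiffer}
dm\circ m'=m\circ dm'\qquad(m,m'\in N_1).
\end{equation}

\begin{lemma}\label{L:cells}
Let $n\geq1$. There is exactly one $n$-cell with a given target in $A_{n-1}$ and a given class in $N_n$. Two $n$-cells with the same target are parallel if, and only if, their classes differ by an element of $Z_n$.
\end{lemma}

\begin{proof}
The map $t$ is a retraction of $A_{n-1}\subseteq A_n$, which proves the first assertion. If $ta=tb$, then $[sa]-[sb]=d([a]-[b])$. This settles the second assertion for $n=1$. For $n\geq2$, the cells $sa$ and $sb$ have the same target, so they are equal exactly when their classes are.
\end{proof}

\begin{lemma}\label{L:free}
For $n\geq1$, let $J_n=I\circ N_n+N_n\circ I$.
\begin{enumerate}[\bf i)]
\item The bimodule $N_n$ is generated by $Y_n$, and $N_n/J_n\simeq P\langle Y_n\rangle$.
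\item For $n\geq2$, we have $J_n=0$.
\item Every left submodule $K\subseteq N_1$ with $dK=I$ contains $J_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{i)} By~\eqref{E:star} and~\eqref{E:exchange}, the sub-bimodule of $A_n$ generated by $A_{n-1}$ and $Y_n$ is stable under all compositions. By freeness it is $A_n$. Hence $Y_n$ generates $N_n$, and there is a surjection $P\langle Y_n\rangle\to N_n/J_n$.

Consider the $n$-operad that has $P$ in dimensions less than $n$ and the square-zero extension $P\oplus P\langle Y_n\rangle$ in dimension $n$. Its source and target maps are both the projection on $P$, and its compositions $\star_k$ add the second components. By freeness, the map $\pi s_0$ on lower cells and the assignment $y\mapsto(\pi s_0y,y)$ extend to a morphism from the $n$-truncation of $A$ to this $n$-operad. Its second component induces a bimodule map $N_n/J_n\to P\langle Y_n\rangle$, which is a left inverse of the surjection.

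\textbf{ii)} In the second formula of~\eqref{E:class}, take $a$ or $b$ to be a $1$-cell. Its class in $N_n$ is zero.

\textbf{iii)} For $m\in N_1$ and $k\in K$, relation~\eqref{E:Peiffer} gives $m\circ dk=dm\circ k\in K$. Thus $N_1\circ I\subseteq K$, and then $dk\circ m=k\circ dm\in K$ too.
\end{proof}

\subsection{Contractions from complements}

\subsubsection{Right contractions}
Fix a linear section $\iota:P\to F$ of $\pi$ that preserves the unit, and put $\rep a=\iota\pi(s_0a)$ for every cell $a$. A \emph{right $\iota$-contraction} is a family of linear maps $\sigma:A_n\to A_{n+1}$, written $a\mapsto\sigma_a$, such that:
\begin{enumerate}[\bf(C1)]
\item $\sigma_{1_a}=1_{\sigma_a}$;
\item $\sigma_a:a\to\rep a$ for a $0$-cell $a$, and $\sigma_a:a-ta+\sigma_{ta}\to\sigma_{sa}$ for a cell $a$ of positive dimension;
\item $\sigma_a=1_a$ when $a$ is in the image of $\iota$ or of $\sigma$;
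\item $\sigma_{f\circ g}=(s_0f\circ\sigma_g)\star_0\sigma_{f\circ\rep g}$ for all $n$-cells $f,g$.
\end{enumerate}

This is the definition of~\cite[\S5.1]{MR} with its composites expanded, as we now check. Put $L_{-1}(a)=a$, $R_{-1}(a)=\rep a$, and
\[
L_k(a)=L_{k-1}(a)\star_k\sigma_{t_ka},\qquad R_k(a)=\sigma_{s_ka}\star_kR_{k-1}(a).
\]
There, the source and target of $\sigma_a$, for an $n$-cell $a$, are required to be $L_{n-1}(a)$ and $R_{n-1}(a)$. By~\eqref{E:star} we have $L_k(a)=a-t_ka+\sigma_{t_ka}$ and $R_k(a)=\sigma_{s_ka}$, so this requirement is (C2). Conversely, all these composites are defined under (C2), since iterating it gives
\[
s_0\sigma_a=s_0a,\quad t_0\sigma_a=\rep a,\quad s_{k+1}\sigma_a=s_{k+1}a-t_ka+\sigma_{t_ka},\quad t_{k+1}\sigma_a=\sigma_{s_ka}.
\]
The one further axiom for a homotopy is
\[
\sigma_{a\star_kb}=\big(L_{k-1}(s_{k+1}a)\star_k\sigma_b\big)\star_{k+1}\big(\sigma_a\star_kR_{k-1}(a)\big).
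\]
The two factors are $s_{k+1}a-t_ka+\sigma_b$ and $\sigma_a$, and their composite is $\sigma_a-\sigma_{t_ka}+\sigma_b$. So this axiom follows from linearity and (C1).

\subsubsection{Systems of complements}\label{SSS:complements}
A \emph{system of complements} consists of $K_0=\iota(P)$ and of left submodules $K_n\subseteq N_n$, for $n\geq1$, such that $d:K_{n+1}\to Z_n$ is bijective for all $n\geq0$. Then $N_n=Z_n\oplus K_n$ for all $n\geq0$. Define $h:N_n\to N_{n+1}$ to be zero on $K_n$, and to be the inverse of $d:K_{n+1}\to Z_n$ on $Z_n$. Using Lemma~\ref{L:cells}, define $\sigma_a$ by its class and its target:
\begin{equation}\label{E:sigma}
[\sigma_a]=h[a],\qquad
t\sigma_a=\begin{cases}\rep a&\text{if $a$ is a $0$-cell},\\ \sigma_{sa}&\text{otherwise.}\end{cases}
\end{equation}
On $n$-cells, this definition only involves $K_0,\dots,K_{n+1}$.

\begin{proposition}\label{P:complements}
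If $Y$ has a system of complements, then~\eqref{E:sigma} defines a right $\iota$-contraction, and $Y$ is a polygraphic resolution of $P$.
\end{proposition}

\begin{proof}
By construction $hh=0$, and $dha=a-\rep a$ for $a\in F$, and $dh+hd=\mathrm{id}$ in positive degrees. The map $h$ commutes with the left action on $I$, and on $N_n$ for $n\geq1$. Linearity of $\sigma$ is clear. We check each axiom by comparing targets and classes.

(C1) Both sides have target $\sigma_a$ and class zero.

(C2) For a $0$-cell, $s\sigma_a=\rep a+dha=a$. In positive dimension, $s\sigma_a$ has class
\[
h[sa]+dh[a]=[a]+h[ta],
\]
which is the class of $a-ta+\sigma_{ta}$. The targets of these two cells are $t\sigma_{sa}$ and $t\sigma_{ta}$. They agree because $\rep{sa}=\rep{ta}$ in dimension $1$, and $ssa=sta$ in higher dimensions.

(C3) For such a cell $a$ we have $h[a]=0$, so $\sigma_a$ is the identity of its source. For a $0$-cell this source is $a$. Otherwise it is $a-ta+\sigma_{ta}$, which equals $a$ by induction, since $ta$ is again in the image of $\iota$ or of $\sigma$.

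(C4) For $n=0$ both sides have target $\rep{f\circ g}$. For $n\geq1$ their targets are the two sides of (C4) for $(sf,sg)$, which agree by induction. Equality of the classes reads
\[
h\big([f\circ g]-[f\circ\rep g]\big)=s_0f\circ h[g].
\]
For $n=0$ this holds because $g-\rep g\in I$ and $h\rep g=0$. For $n\geq1$, the argument of $h$ is $s_0f\circ[g]+[f]\circ(t_0g-\rep g)$ by~\eqref{E:class}. The second term lies in $J_n$, which is contained in $K_n$ by Lemma~\ref{L:free}, so $h$ kills it.

Finally, let $a,b$ be parallel $n$-cells, $n\geq1$, so that $[a]-[b]\in Z_n$. Take the $(n+1)$-cell with target $b$ and class $h([a]-[b])$. Its source is parallel to $b$ and has class $[a]$, so it is $a$.
\end{proof}

\section{Shuffle rewriting and overlappings}
\label{S:rewriting}

From now on, $X=(X_0,X_1)$ is a reduced, convergent, left-monomial $1$-polygraph that presents $P=F/I$. We recall what these words mean, and then turn to the combinatorics of overlappings.

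\subsection{Rewriting in shuffle operads}

\subsubsection{Convergent polygraphs}
The elements $\alpha$ of $X_1$ are called \emph{rules}. \emph{Left-monomial} means that each $s\alpha$ is a nontrivial tree monomial that does not appear in $t\alpha$. A \emph{context} is an expression $\Gamma=a\circ(\Box\mid\vec v)$ where $a$ and the $v_j$ are monomials. An \emph{occurrence} in a monomial $T$ is a decomposition $T=\Gamma[s\alpha]$. It occupies a subtree of $T$, and it is determined by its rule and the root of this subtree. A monomial with no occurrence is \emph{reduced}, as is a list of such monomials. The reduced monomials span a subcollection $\Red$ of $F$. The polygraph is \emph{reduced} if each $t\alpha$ lies in $\Red$ and each $s\alpha$ contains only one occurrence.

Let $\prec$ be the transitive relation on monomials generated by $\Gamma[v]\prec\Gamma[s\alpha]$, for $v$ appearing in $t\alpha$. It is preserved by contexts. A \emph{rewriting step} replaces a monomial $\Gamma[s\alpha]$ that appears in an element of $F$ by $\Gamma[t\alpha]$. The polygraph is \emph{convergent} if $\prec$ is well-founded and any two reducts of an element have a common reduct.

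\subsubsection{Normal forms}\label{SSS:normal}
We recall the standard argument for $F=\Red\oplus I$, see~\cite{Bergman}. By induction on $\prec$, every reducible monomial $T$ is congruent modulo $I$ to a combination of reduced monomials $T'\prec T$. By Lemma~\ref{L:free}, the ideal $I$ is spanned by the elements $\Gamma[s\alpha-t\alpha]$. Two elements that differ by a multiple of $\Gamma[s\alpha-t\alpha]$ become equal when $\Gamma[s\alpha]$ is replaced by $\Gamma[t\alpha]$ in both. Hence every element of $I$ is joined to $0$ by a zigzag of rewriting steps, and so it reduces to $0$ by confluence. Thus $\Red\cap I=0$. We take for $\iota$ the section with image $\Red$, so that $\rep a$ is the normal form of $a$.

\subsubsection{The order on occurrences}
Fix a total order on $X_0\sqcup X_1$ in which the rules come first. The \emph{path-lexicographic order} of~\cite[\S4.1.7]{MR} compares the occurrences in a monomial $T$ as follows: contract the occurrence to a vertex labelled by its rule, read the words along the paths from the root to the leaves $1,2,\dots$, and compare lexicographically. Contraction first changes the word of the least leaf above the root of the occurrence, where it puts a rule in place of a generator. So this order compares, lexicographically, the triples
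\[
(\text{least leaf above the root of the occurrence},\ \text{height of this root},\ \text{rule}).
\]
We denote it by $<$. It is total, and we use only the two following properties, which can be read off the triples.
\begin{enumerate}[\bf(O1)]
\item Two occurrences in $T$ compare in the same way in $T$ and in $\Gamma[T]$.
\item If the root of $c$ lies strictly above the root of $b$, then $b<c$.
\end{enumerate}

\subsection{Higher-dimensional overlappings}

\subsubsection{Crowns and overlappings}\label{SSS:crowns}
An \emph{$n$-overlapping} $u$ has an underlying monomial $\ul u$ and, if $n\geq1$, a \emph{last branch}, which is the greatest occurrence in $\ul u$. The sets $\Ov_n$ of $n$-overlappings are defined by induction. We put $\Ov_0=X_0$, with $\ul x=x$. For $u\in\Ov_n$ and a reduced list $\vec v$, let $E(u,\vec v)$ be the set of occurrences in $(\ul u\mid\vec v)$ that are greater than the last branch of $u$. For $n=0$ it is the set of all occurrences.

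The reduced list $\vec v$ is a \emph{crown} on $u$ if $E(u,\vec v)$ is nonempty and its greatest element contains every vertex of $\vec v$. The $(n+1)$-overlappings are the pairs $u\tri\vec v$, where $\vec v$ is a crown on $u\in\Ov_n$. The underlying monomial of $u\tri\vec v$ is $(\ul u\mid\vec v)$, and its last branch is $\max E(u,\vec v)$. We write $\Ov(X)=(\Ov_n)_{n\geq0}$. We write $\vec w\subseteq\vec v$ when $\vec v=(\vec w\mid\vec v\,')$ for some list $\vec v\,'$, and $C(u,\vec v)$ for the set of crowns $\vec w\subseteq\vec v$ on $u$.

The last branch of a $1$-overlapping is the whole of its underlying monomial. Since $X$ is reduced, the $1$-overlappings are therefore exactly the decompositions $s\alpha=(x\mid\vec w)$, and we identify $\Ov_1$ with $X_1$. In higher dimensions, each successive branch is the greatest occurrence in the union of the branches chosen so far. This is the condition that defines Lyubeznik's resolution of a monomial ideal~\cite{Lyubeznik}.

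\begin{lemma}\label{L:matching}
For $n\geq0$, the assignment $(u\tri\vec w,\vec v\,')\mapsto(u,(\vec w\mid\vec v\,'))$ is a bijection
\begin{align*}
&\{(u',\vec v\,'):u'\in\Ov_{n+1},\ \vec v\,'\text{ reduced},\ E(u',\vec v\,')=\varnothing\}\\
&\qquad\longrightarrow\{(u,\vec v):u\in\Ov_n,\ \vec v\text{ reduced},\ E(u,\vec v)\neq\varnothing\}.
\end{align*}
In particular, $C(u,\vec v)$ is empty if, and only if, $E(u,\vec v)$ is empty.
\end{lemma}

\begin{proof}
Take $(u,\vec v)$ in the second set, and let $b=\max E(u,\vec v)$. As $\vec v$ is reduced, the root of $b$ lies in $\ul u$. So the vertices of $b$ outside $\ul u$ form a list $\vec w$ with $\vec v=(\vec w\mid\vec v\,')$. The lists $\vec w$ and $\vec v\,'$ are reduced. By (O1), the list $\vec w$ is a crown on $u$ with last branch $b$, and $E(u\tri\vec w,\vec v\,')$ is empty.

Conversely, take $(u\tri\vec w,\vec v\,')$ in the first set, and put $\vec v=(\vec w\mid\vec v\,')$. The last branch $b$ of $u\tri\vec w$ is the greatest occurrence in $(\ul u\mid\vec v)$. It contains $\vec w$, and its root lies in $\ul u$. An occurrence inside $\vec v$ would have its root in $\vec w$, because $\vec v\,'$ is reduced. It would then be greater than $b$ by (O2), which is impossible. So $\vec v$ is reduced and $b=\max E(u,\vec v)$, and the first construction returns $\vec w$ and $\vec v\,'$.
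\end{proof}

\section{The overlapping polygraphic resolution}
\label{S:resolution}

We now exhibit a system of complements for $\Ov(X)$, one dimension at a time, and deduce the theorem. The last subsection compares our definition of crowns with the printed one.

\subsection{Closed monomials and triangularity}

\subsubsection{Closed and open monomials}
For $n\geq1$, an \emph{$n$-monomial} is an expression $e=a\circ(u\mid\vec v)$, where $u\in\Ov_n$ and where $a$ and the $v_j$ are monomials. We call $a$ its \emph{lower part}, and put $\ul e=a\circ(\ul u\mid\vec v)$. We say that $e$ is
\begin{itemize}
\item \emph{normal} if $a$ and $\vec v$ are reduced;
\item \emph{closed} if $\vec v$ is reduced and $E(u,\vec v)=\varnothing$, with no condition on $a$;
\item \emph{open} if it is normal and not closed.
\end{itemize}
The normal $n$-monomials form a basis of $P\langle\Ov_n\rangle$. Taking normal forms of $a$ and $\vec v$, as in~\S\ref{SSS:normal}, shows the following.
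\begin{enumerate}[\bf(N)]
\item In $P\langle\Ov_n\rangle$, a non-normal $n$-monomial $e$ is a combination of normal $n$-monomials $e'$ with $\ul{e'}\prec\ul e$. If $e$ is closed, only $a$ changes, so the $e'$ are closed.
\end{enumerate}

Suppose that $(\Ov_0,\dots,\Ov_n)$ has an $n$-polygraph structure that extends $X$. Each $n$-monomial then defines an element of $N_n$, which we denote by the same symbol. Put $K_0=\Red$ and, for $n\geq1$,
\[
K_n=\text{the span of the closed $n$-monomials in $N_n$}.
\]
This is a left submodule. For a monomial $T$, let $N_n^{\preceq T}$ be the span of the $n$-monomials $e$ with $\ul e\preceq T$, and $K_n^{\preceq T}$ the span of the closed ones among them. Let $N_0^{\preceq T}$ be the span of the monomials $T'\preceq T$. Our induction hypothesis $(H_n)$ consists of two statements:
\begin{enumerate}[\bf(a)]
\item $du\in N_{n-1}^{\preceq\ul u}$ for every $u\in\Ov_n$;
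\item $d:K_n\to Z_{n-1}$ is bijective, and $Z_{n-1}\cap N_{n-1}^{\preceq T}\subseteq dK_n^{\preceq T}$ for every monomial $T$.
\end{enumerate}

\subsubsection{Triangularity}\label{SSS:triangular}
Let $B$ be a basis of a vector space, with a well-founded partial order. Suppose that, for each $b\in B$, the vector $v_b$ is the sum of $b$ and a combination of smaller basis elements. Then each $b$ is a combination of the $v_{b'}$ with $b'\leq b$, by induction. The $v_b$ are also independent, as one sees by considering a maximal index in a relation. Hence they form a basis.

\begin{lemma}\label{L:base}
The polygraph $X$ satisfies $(H_1)$.
\end{lemma}

\begin{proof}
Statement (a) is the definition of $\prec$. For a reducible monomial $T$, let $e_T$ be the $1$-monomial given by the greatest occurrence in $T$. It is closed, by (O1) and (O2). We show that the $e_T$ span $K_1$.

Let $e\neq e_T$ be another closed $1$-monomial with $\ul e=T$. By (O2), the occurrence that defines a closed $1$-monomial has no occurrence rooted strictly above its root, and it is the greatest one at that root. So the roots of the occurrences that define $e$ and $e_T$ are incomparable in $T$. We can thus write $e=a(p,\ul q)$ and $e_T=a(\ul p,q)$, where the closed $1$-monomials $p=(\alpha\mid\vec v)$ and $q=(\beta\mid\vec w)$ are grafted on two distinct leaves of a monomial $a$. Relation~\eqref{E:Peiffer} gives $a(p,dq)=a(dp,q)$, that is,
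\[
e-e_T=a(p,tq)-a(tp,q).
\]
The right-hand side is a combination of closed $1$-monomials $e'$ with $\ul{e'}\prec T$. The claim follows by induction on $\prec$.

The reducible monomials form a basis of $F/\Red$, and $de_T$ is the sum of $T$ and a combination of smaller monomials. By~\S\ref{SSS:triangular}, the map $d:K_1\to F/\Red$ is bijective, and the image of $K_1^{\preceq T}$ contains that of $N_0^{\preceq T}$. Since $I\to F/\Red$ is bijective, (b) follows.
\end{proof}

\begin{lemma}\label{L:step}
Let $n\geq1$, and suppose that $(\Ov_0,\dots,\Ov_{n+1})$ has an $(n+1)$-polygraph structure that extends $X$ and satisfies $(H_n)$. If
\[
d(u\tri\vec w)\equiv(u\mid\vec w)\pmod{K_n}
\]
for every $(n+1)$-overlapping $u\tri\vec w$, then $(H_{n+1})$ holds.
\end{lemma}

\begin{proof}
By $(H_n)$ we have $N_n=Z_n\oplus K_n$, and by Lemma~\ref{L:free} we have $J_n\subseteq K_n$ and $J_{n+1}=0$. It follows from (N) that the open $n$-monomials form a basis of $N_n/K_n$, and that the normal closed $(n+1)$-monomials form a basis of $K_{n+1}$. Lemma~\ref{L:matching} gives a bijection $\varphi$ from the second basis to the first:
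\[
\varphi\big(a\circ(u\tri\vec w\mid\vec v)\big)=a\circ\big(u\mid(\vec w\mid\vec v)\big).
\]
It preserves the underlying monomial and the lower part. For open $n$-monomials, put $f'\sqsubset f$ if $\ul{f'}\prec\ul f$, or if $\ul{f'}=\ul f$ and the lower part of $f'$ has more vertices than that of $f$. This order is well-founded, since a lower part has at most as many vertices as the underlying monomial.

Let $u'=u\tri\vec w$ and $T=\ul{u'}$, and write $du'=(u\mid\vec w)-k$ with $k\in K_n$. Then $dk=d(u\mid\vec w)$, which lies in $Z_{n-1}\cap N_{n-1}^{\preceq T}$ by (a). Hence $k\in K_n^{\preceq T}$ by (b). This proves (a) for $n+1$.

Now let $e=\Gamma[u']$ be normal and closed, with $\Gamma=a\circ(\Box\mid\vec v)$. Then
\[
de=\varphi(e)-\Gamma[k].
\]
We claim that, modulo $K_n$, the term $\Gamma[k]$ is a combination of open monomials $f\sqsubset\varphi(e)$. It suffices to treat $\Gamma[c]$, for a closed $n$-monomial $c$ with $\ul c\preceq T$. If $\ul c\prec T$, or if $\Gamma[c]$ is not normal, the claim follows from (N). So suppose that $\Gamma[c]$ is normal and $\ul c=T$.
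\begin{itemize}
\item If the lower part of $c$ is nontrivial, that of $\Gamma[c]$ has more vertices than $a$. Then either $\Gamma[c]$ is closed or $\Gamma[c]\sqsubset\varphi(e)$.
\item Otherwise $c=(u''\mid\vec v\,'')$. As $c$ is closed, the last branch of $u''$ is the greatest occurrence in $T$, which is the last branch of $u'$. As $e$ is closed, this occurrence is still the greatest in $(T\mid\vec v)$. So $\Gamma[c]$ is closed.
\end{itemize}
This proves the claim. By~\S\ref{SSS:triangular}, the map $d:K_{n+1}\to N_n/K_n$ is bijective and, for every monomial $S$, the image of $K_{n+1}^{\preceq S}$ contains the open monomials $f$ with $\ul f\preceq S$. By (N), these span the image of $N_n^{\preceq S}$. Since $Z_n\to N_n/K_n$ is bijective, (b) holds for $n+1$.
\end{proof}

\subsection{The resolution and its contraction}

\begin{theorem}[Malbos--Ren]\label{T:main}
Let $X$ be a reduced, convergent, left-monomial $1$-polygraph that presents an operad $P$, and let $\iota$ be the section given by normal forms. There is exactly one pair formed by an $\omega$-polygraph structure on $\Ov(X)$ and a right $\iota$-contraction $\sigma$ such that, for every $n\geq0$, every $u\in\Ov_n$ and every reduced list $\vec v$:
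\begin{enumerate}[\bf i)]
\item $\sigma_{(u\mid\vec v)}=u\tri\vec v$ if $\vec v$ is a crown on $u$;
\item $\sigma_{(u\mid\vec v)}$ is an identity if $C(u,\vec v)=\varnothing$.
\end{enumerate}
This $\omega$-polygraph extends $X$ and is a polygraphic resolution of $P$.
\end{theorem}

\begin{proof}
\emph{Existence.} We start from $X$, which satisfies $(H_1)$. Suppose that the structure is defined up to dimension $n\geq1$ and satisfies $(H_1),\dots,(H_n)$. Then~\eqref{E:sigma} defines $\sigma$ on the cells of dimension less than $n$. For $u\tri\vec w\in\Ov_{n+1}$, consider the $n$-cell $a=(u\mid\vec w)$, and let $z$ be the component of $[a]$ in $Z_n$, for the decomposition $N_n=Z_n\oplus K_n$. We give $u\tri\vec w$ the target $\sigma_{sa}$. We give it as source the $n$-cell of class $[\sigma_{sa}]+z$ that is parallel to $\sigma_{sa}$, which exists by Lemma~\ref{L:cells}. Then $d(u\tri\vec w)=z$, so $(H_{n+1})$ holds by Lemma~\ref{L:step}.

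In the resulting $\omega$-polygraph, the $K_n$ form a system of complements. By Proposition~\ref{P:complements}, it is a polygraphic resolution of $P$ and $\sigma$ is a right $\iota$-contraction.

Let $\vec v$ be a crown on $u\in\Ov_n$, and $a=(u\mid\vec v)$. The generator $u\tri\vec v$ has the same target as $\sigma_a$, and its differential is congruent to $[a]$ modulo $K_n$. This holds by construction for $n\geq1$, and because the targets of the rules are reduced for $n=0$. As $u\tri\vec v$ is closed, we get $h[a]=[u\tri\vec v]$, and \textbf{i)} follows from Lemma~\ref{L:cells}. If instead $C(u,\vec v)$ is empty, so is $E(u,\vec v)$ by Lemma~\ref{L:matching}. Then $[a]\in K_n$ and $h[a]=0$, which is \textbf{ii)}.

\emph{Uniqueness.} Consider a second structure, with contraction $\sigma'$. By (C1), the formula $h'[a]=[\sigma'_a]$ defines a linear map, and by (C2) we have $dh'+h'd=\mathrm{id}$ in positive degrees. The map $h'$ vanishes on $K_0$ by (C3). In positive degrees it commutes with the left action, by (C4) with $f$ a $0$-cell, and so it vanishes on all closed monomials by \textbf{ii)}.

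Suppose that the two structures agree up to dimension $n\geq0$, and that $\sigma'=\sigma$ on the cells of dimension less than $n$. By \textbf{i)} and (C2), the $(n+1)$-generators have the same sources and targets in both structures. For $k\in K_{n+1}$ we then have $h'dk=k-dh'k=k$. Thus $h'=h$ on $N_n=dK_{n+1}\oplus K_n$. For every $n$-cell $a$, the cells $\sigma'_a$ and $\sigma_a$ now have the same class and the same target, so they are equal.
\end{proof}

\subsubsection{Example}
Take one unary generator $x$ and one rule $\alpha:x^3\to0$, and write monomials as words. In positive dimensions the crowns are $x$ and $x^2$, and the closed monomials are those of the form $x^iu$. The differential of a generator is found by adding closed monomials to its leading term until one obtains a cycle:
\[
d(\alpha\tri x^j)=\alpha x^j-x^j\alpha,\qquad
d(\alpha\tri x\tri x)=(\alpha\tri x)x+x(\alpha\tri x)-\alpha\tri x^2 .
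\]

\subsection{On the definition of crowns}
\label{SS:definition}

\subsubsection{The printed inequality}
Let $\vec v$ be a reduced list with $E(u,\vec v)\neq\varnothing$. In~\S\ref{SSS:crowns}, it is a crown when every $\vec w\subsetneq\vec v$ loses the \emph{greatest} element of $E(u,\vec v)$. The condition printed in~\cite[\S5.2.1]{MR} is $\#E(u,\vec w)<\#E(u,\vec v)$, which only asks that $\vec w$ lose \emph{some} element. The two conditions agree for algebras, since an occurrence that contains the last letter of a word is the greatest one when $X$ is reduced. For trees the printed condition is weaker, and Theorem~\ref{T:main} fails with it.

Indeed, take one binary generator $x$, and rules that send the three monomials with two vertices to $0$, as in~\cite[\S5.2.5]{MR}. The monomial $T=x(x(1,2),x(3,4))$ contains two occurrences, and removing either upper vertex destroys one of them. So the printed condition makes $y=x\tri(x,x)$ a $1$-generator that is not a rule, and \textbf{i)} requires $\sigma_T=y$. Let $g=(\gamma\mid\vec v):T\to0$ be the $1$-cell given by the greater occurrence in $T$. Then $E(\gamma,\vec v)$ is empty, so $\sigma_g$ is an identity by \textbf{ii)}. By (C2), this means that $g=\sigma_T=y$. But $g$ and $y$ give distinct basis elements of the free $P$-bimodule on the $1$-generators, which contradicts Lemma~\ref{L:free}.

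\subsubsection{The intended definition}
Malbos and Ren do not intend such generators: they identify the $1$-overlappings with the rules in~\cite[\S5.2.3]{MR}, and their picture of this example has no $1$-overlapping on $T$. Moreover, their proof relies on two properties of crowns.
\begin{enumerate}[\bf i)]
\item Distinct crowns in $C(u,\vec v)$ have distinct last branches. This is what makes $C(u,\vec v)$ totally ordered in~\cite[\S5.2.2]{MR}.
\item If $E(u,\vec v)$ is nonempty, its greatest element is the last branch of a crown in $C(u,\vec v)$. This is used in the third case of their proof.
\end{enumerate}
These properties characterize the definition of~\S\ref{SSS:crowns}. If $\vec v$ is a crown in our sense, no proper sublist contains $\max E(u,\vec v)$, so \textbf{ii)} forces $\vec v$ to be admitted. Any other reduced list with $E(u,\vec v)\neq\varnothing$ properly contains one of our crowns with the same greatest occurrence, by Lemma~\ref{L:matching}, so \textbf{i)} excludes it. Theorem~\ref{T:main} is therefore the statement of~\cite[Thm.~5.2.6]{MR} for the overlappings used in its proof.

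\end{document}
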